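# Endpoint and sharp Hölder bounds for bilinear averages over hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the bilinear average over any hypersurface patch in $\mathbb R^{2d}$ with nonvanishing Gaussian curvature, of any signature, maps $L^1\times L^1$ to $L^{1/2,\infty}$. We characterize the real-analytic patches for which the strong bound holds. For smooth patches we give a sufficient condition with a sharp exponent. We also determine, for every $k$ and including all endpoints, the Hölder bounds valid for closed hypersurfaces with $k$ nonzero principal curvatures. This answers a question of Borges.

## 1. Introduction

Let $S\subset\mathbb R^d\times\mathbb R^d$ be a smooth embedded hypersurface without boundary, not necessarily compact. We call $S$ *closed* if it is compact. Let $d\sigma=\rho\,dA$ with $0\le\rho\in C_c^\infty(S)$, and put
$$T_\sigma(f,g)(x)=\int f(x-y)g(x-z)\,d\sigma(y,z).$$
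For $1\le p,q\le\infty$, let $\mathbf H(p,q)$ denote the estimate
$$\|T_\sigma(f,g)\|_r\lesssim\|f\|_p\|g\|_q,\qquad 1/r=1/p+1/q.$$
All our upper bounds extend by domination to bounded, compactly supported, signed densities.

Write $\pi(y,z)=y-z$ and $K=\ker\pi$, and let $\mathrm{II}$ be the second fundamental form. The critical set of $\pi|_S$ is
$$\Sigma=\{P\in S:K\subset T_PS\}.$$

### Known results

- Iosevich, Palsson and Sovine [IPS] proved $\mathbf H(1,1)$ for the sphere when $d\ge2$.
- Cen [C] proved $\mathbf H(1,1)$ when $\mathrm{II}$ is definite on a two-dimensional subspace of $K$ at every point of $\Sigma$. This covers closed hypersurfaces with nonvanishing Gaussian curvature for $d\geq2$. The proof shows that $\pi_*\sigma$ has bounded density. Cen also gave a patch with nonvanishing curvature for which $\mathbf H(1,1)$ fails.
- For the circle ($d=1$), Christ and Zhou [CZ] proved $\mathbf H(p,q)$ for $p,q>1$. Wei [W] proved the weak $L^1\times L^1\to L^{1/2,\infty}$ bound, through a local estimate for planar quadratic folds, and disproved the strong bound.
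- Borges [B, Question 7.1] asked for the best Hölder bounds for closed hypersurfaces with at least $k$ nonzero principal curvatures. For $k>d$, Cho, Lee and Shuin [CLS, Proposition 1.2] proved $\mathbf H(p,q)$ when $p,q\le2$ and $\frac32\le\frac1p+\frac1q<1+\frac{k}{2d}$. Cen [C] treated convex hypersurfaces with $k\ge d+1$.

### New results

If the Gaussian curvature does not vanish, $\Sigma$ is a smooth manifold of dimension $d-1$, possibly empty. We give it Hausdorff measure $\mathcal H^{d-1}$ and write $\pi_\Sigma=\pi|_\Sigma$.

**Theorem 1.** *Let $d\ge1$, and let $S$ have nonvanishing Gaussian curvature.*

*(a) $T_\sigma$ maps $L^1\times L^1$ boundedly to $L^{1/2,\infty}$, and $\mathbf H(p,q)$ holds for every $(p,q)\ne(1,1)$.*

*(b) $\mathbf H(1,1)$ holds if*
$$\Big(\log_+\frac1{\|d\pi_\Sigma\|}\Big)^{1/2}\in L^1_{\rm loc}(\Sigma).\tag{1}$$
*For $d\ge2$, the exponent $1/2$ cannot be lowered.*

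*(c) If $\mathbf H(1,1)$ holds, then for every compact $\Sigma_0\subset\Sigma\cap\{\rho>0\}$ and every $v_0\in\mathbb R^d$,*
$$\sum_{j\ge1}\mathcal H^{d-1}\big(\{P\in\Sigma_0:|\pi(P)-v_0|\le4^{-j}\}\big)^2<\infty.$$

*(d) If $S$ is real-analytic, then $\mathbf H(1,1)$ holds for every $\rho$ if and only if $\pi$ is nonconstant on every connected component of $\Sigma$.*

We show in §3 that $\operatorname{rank}d\pi_\Sigma=\operatorname{rank}(\mathrm{II}|_K)-1$. On a closed hypersurface with nonvanishing curvature, $\mathrm{II}$ is definite (see [C]), so (1) is automatic for $d\ge2$. On Cen's patch, $\pi_\Sigma$ is constant. Thus Theorem 1 contains both parts of the main theorem of [C].

**Examples.** Let $d\ge2$, $t=(y+z)/2$ and $v=y-z$. Near the origin, with $\rho(0)>0$, consider
$$v_d=t_d^2+t'\cdot v'-h(t'),\qquad t',v'\in\mathbb R^{d-1}.$$
The Gaussian curvature is nonzero. The set $\Sigma$ is parametrized by $t'$, and $\pi_\Sigma=(\nabla h,\ t'\cdot\nabla h-h)$.

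- The choice $h=0$ is Cen's counterexample.
- For $h=t_1^n$ with $n\ge3$, $\mathbf H(1,1)$ holds by (d). Here $\pi_*\sigma$ does not have bounded density, because $\pi_*\sigma(B(0,C\varepsilon^n))\gtrsim\varepsilon^{nd+1-n/2}$.
- For $h=\exp(-|t'|^{-\beta})$, both $\log(1/\|d\pi_\Sigma\|)$ and $\log(1/|\pi_\Sigma|)$ are comparable to $|t'|^{-\beta}$. By (1) and (c), $\mathbf H(1,1)$ holds exactly when $\beta<2(d-1)$. The case $\beta=2(d-1)$ proves the sharpness assertion in (b).

For general smooth $S$ we do not claim that (1) is necessary.

Our second theorem answers Borges's question.

**Theorem 2.** *Let $1\le k\le2d-2$ and $m=\max(0,k-d+1)$. Let $\mathcal P_{d,k}$ be the set of $(p,q)\in[1,\infty]^2$ satisfying*
$$\frac{k+1-m}{p}+\frac{m+1}{q}\le k+1,\qquad\frac{m+1}{p}+\frac{k+1-m}{q}\le k+1,\tag{2}$$
*with the two pairs $(1,\frac{m+1}m)$ and $(\frac{m+1}m,1)$ removed when $m\ge1$.*

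*(a) If $S$ has at least $k$ nonzero principal curvatures at every point, then $\mathbf H(p,q)$ holds for all $(p,q)\in\mathcal P_{d,k}$.*

*(b) There is such an $S$, closed and diffeomorphic to a sphere, whose surface measure fails $\mathbf H(p,q)$ for every $(p,q)\notin\mathcal P_{d,k}$.*

Theorem 1 covers the remaining case $k=2d-1$. For closed $S$ with surface measure, all pairs are then admissible if $d\ge2$, as in [C], and all pairs except $(1,1)$ if $d=1$. Theorem 2 also shows that Cen's theorem for closed hypersurfaces fails if even one principal curvature is allowed to vanish.

Throughout, inputs are nonnegative unless we are using Fourier analysis. Implicit constants may depend on $S$, $\rho$ and the exponents. We write $F(X)=\int_XF$.

## 2. Preliminaries

We use the coordinates $u=y$, $v=y-z$. For a finite positive measure $\mu$,
$$T_\mu(f,g)(x)=\int f(x-u)g(x-u+v)\,d\mu,\qquad\int T_\mu(f,g)=\iint f(a)g(a+v)\,da\,d\pi_*\mu(v).\tag{3}$$
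When $r\ge1$, $\mathbf H(p,q)$ follows from the inequalities of Minkowski and Hölder. For $r<1$ we use the following known facts (see [GK, IPS, C]).

**Lemma 3.** *Let $\theta=1/p+1/q-1>0$ and $1/r=1+\theta$.*

*(i) If $\operatorname{diam}\operatorname{supp}\mu\le R$ and $T_\mu:L^p\times L^q\to L^1$ has norm $M$, then its norm into $L^r$ is $O(R^{d\theta}M)$.*

*(ii) If $T_\mu:L^1\times L^1\to L^{1/2}$ has norm $M$, then its $L^p\times L^q\to L^r$ norm is at most $M^\theta\|\mu\|^{1-\theta}$.*

*Proof.* (i) Fix $(y_0,z_0)\in\operatorname{supp}\mu$ and tile $\mathbb R^d$ by cubes $Q$ of side $R$. Hölder's inequality gives
$$\int_QT_\mu(f,g)^r\le|Q|^{1-r}\big(M\|f\|_{L^p(3Q-y_0)}\|g\|_{L^q(3Q-z_0)}\big)^r.$$
Sum over $Q$, using $r/p+r/q=1$.

(ii) Apply Hölder's inequality in $x$ to the pointwise bound
$$T_\mu(f,g)\le T_\mu(f^p,g^q)^\theta\,T_\mu(f^p,1)^{1-1/q}\,T_\mu(1,g^q)^{1-1/p}.\qquad\square$$

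By a partition of unity, upper bounds are local on $S$. Away from $\Sigma$, the map $\pi|_S$ is a submersion, so $\pi_*\sigma$ has a smooth density. Then (3) and Lemma 3 give every $\mathbf H(p,q)$.

Near $P\in\Sigma$, after rotating $x,y,z$ simultaneously, $S$ is a graph
$$v=(w,\Phi(u,w)),\qquad w\in\mathbb R^{d-1},\qquad\nabla\Phi(P)=0.\tag{4}$$
Here $\Sigma=\{\nabla_u\Phi=0\}$, and $D^2\Phi$ represents a nonzero multiple of $\mathrm{II}$. When $d=1$, we regard $\mathbb R^{d-1}$ as a point of measure one.

To prove a strong or weak bound on $L^1\times L^1$, it suffices to consider
$$f=g=F\ge0,\qquad\|F\|_1=1,\qquad F\text{ supported in a fixed large ball}.\tag{5}$$
Indeed, the output on a unit cube $Q$ depends only on the inputs on $CQ$, and the bounds for different cubes add up by Cauchy–Schwarz. Normalized inputs $f,g$ are both at most $2F$, where $F=(f+g)/2$. Under (5), all outputs below are supported in a fixed ball $B_0$.

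## 3. Decomposition near $\Sigma$

In §§3–6, $D^2\Phi$ is invertible. Thus $(u,w)\mapsto\nabla\Phi$ is a diffeomorphism from a neighbourhood of $P$ onto a neighbourhood of $0$. Parametrize $\Sigma$ by $\xi\in\mathbb R^{d-1}$ through
$$\nabla\Phi(U(\xi),W(\xi))=(0,\xi),\qquad V(\xi)=\big(W(\xi),\Phi(U(\xi),W(\xi))\big).$$
The matrix $DW$ is symmetric, since it is a diagonal block of $(D^2\Phi)^{-1}$. The chain rule gives
$$dV_d=\xi\cdot dW.\tag{6}$$
Hence $\|d\pi_\Sigma\|\approx\|DW\|$.

Differentiating $\nabla_u\Phi=0$ shows that $T\Sigma=K^\perp$, where $K=\{w=0\}$ and orthogonality refers to $D^2\Phi$. So $\ker d\pi_\Sigma=K\cap K^\perp$, which gives the rank formula stated in §1.

Let $\Xi=B(0,\delta_0)\subset\mathbb R^{d-1}$, with $\delta_0$ small and dyadic. The letter $\delta$ will denote dyadic numbers at most $\delta_0$. For $\xi\in\Xi$ put
$$A_{\delta,\xi}=\{(u,w):\delta/2<|\nabla_u\Phi|\le\delta,\ |\nabla_w\Phi-\xi|\le\delta\}.$$
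We view this as a subset of $S$, and let $\mu_{\delta,\xi}$ be the measure $du\,dw$ on it. For measurable $E\subset\Xi$ define
$$\mu_{\delta,E}=\delta^{1-d}\int_E\mu_{\delta,\xi}\,d\xi,\qquad T_{\delta,E}=T_{\mu_{\delta,E}},\qquad T_\delta=T_{\delta,\Xi}.$$
Near $P$ we have $\sigma\lesssim\sum_\delta\mu_{\delta,\Xi}$, so it suffices to bound $\sum_\delta T_\delta$.

Define
$$\|(w,s)\|_\xi=|w|+|s-\xi\cdot w|^{1/2}.$$
This satisfies the triangle inequality, and $|v|\le2\|v\|_\xi$ whenever $\|v\|_\xi\le1$. For fixed $C$,
$$|\{\xi\in\Xi:\|v\|_\xi\le C\delta\}|\lesssim\frac{\delta^2}{\delta^2+|v|}.\tag{7}$$
Indeed, if $v=(w,s)$ has $|v|\gg\delta^2$ and the set is nonempty, then $|w|\gtrsim|v|$. The set then lies in a slab of width $O(\delta^2/|w|)$.

**Lemma 4.** *There are constants $L\ge1$ and $c_0>0$ with the following properties.*

*(i) On $A_{\delta,\xi}$ we have $|u-U(\xi)|\le L\delta$ and $\|v-V(\xi)\|_\xi\le L\delta$.*

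*(ii) The measure $\pi_*\mu_{\delta,\xi}$ has density $O(\delta^{d-2})$.*

*(iii) If $\delta\le c_0$ and $\|DW(\xi)\|\le c_0$, then $\|v-V(\xi)\|_\xi\ge c_0\delta$ on $A_{\delta,\xi}$.*

*Proof.* (i) The inverse of $\nabla\Phi$ is Lipschitz, so $h=(u-U,w-W)$ is $O(\delta)$. Taylor's formula at $(U,W)$ gives
$$\Phi(u,w)-V_d-\xi\cdot(w-W)=\tfrac12D^2\Phi(h,h)+O(\delta^3).\tag{8}$$

(ii) Fix $w$ and cover the corresponding slice of $A_{\delta,\xi}$ by $O(1)$ cubes of side $c\delta$ that meet it. If $c$ is small, then on each cube some $|\partial_{u_i}\Phi|$ is $\gtrsim\delta$ throughout. Changing variables from $u_i$ to $\Phi$ gives density $O(\delta^{d-1}/\delta)$.

(iii) Suppose no $c_0$ works. Take counterexamples with $c_0\to0$, and pass to a subsequence along which $\xi$ converges and $h/\delta\to h_*$. At the limit point $DW=0$, so $K^\perp=T\Sigma\subset K$. Moreover $h_*\in K$, and $D^2\Phi(h_*,h_*)=0$ by (8).

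Since $|\nabla_u\Phi|>\delta/2$, we have $h_*\notin K^\perp$. Counting dimensions gives $K=K^\perp\oplus\mathbb Rh_*$. But $h_*$ is orthogonal to both summands, so $h_*\in K^\perp$, a contradiction. $\square$

Shrink $\delta_0$ so that $2L\delta_0\le1$. We denote the arguments of the two inputs by
$$a=x-u,\qquad b=x-u+v.$$
By Lemma 4(ii), every Borel function $G\ge0$ satisfies
$$\iint G(a,b)\,d\mu_{\delta,E}\,dx\lesssim\delta^{-1}\int_E\iint_{b-a\in\pi(A_{\delta,\xi})}G(a,b)\,da\,db\,d\xi.\tag{9}$$

Let $\Gamma=U(\Xi)\cup(U-V)(\Xi)$. This is a union of two Lipschitz images of a $(d-1)$-dimensional ball, so
$$|\Gamma+B(0,R)|\lesssim R\qquad(0<R\lesssim1).\tag{10}$$
By Lemma 4(i), on the support of $\mu_{\delta,\Xi}$ we have
$$\operatorname{dist}(x,a+\Gamma)\le3L\delta,\qquad\operatorname{dist}(x,b+\Gamma)\le3L\delta.\tag{11}$$

## 4. Proof of Theorem 1(a)

### The bounds for $(p,q)\ne(1,1)$

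Suppose $\operatorname{diam}E\le\delta$. Then the support of $\mu_{\delta,E}$ has diameter $O(\delta)$, and $\pi_*\mu_{\delta,E}$ has density $O(\delta^{d-2})$. Lemma 3(i) gives
$$\int T_{\delta,E}(f,g)^{1/2}\lesssim\delta^{d-1}(\|f\|_1\|g\|_1)^{1/2}.$$
Since $\Xi$ is a union of $O(\delta^{1-d})$ such sets,
$$\|T_\delta(f,g)\|_{1/2}\lesssim\|f\|_1\|g\|_1.\tag{12}$$
Also $\|\mu_{\delta,\Xi}\|\lesssim\delta^d$. By Lemma 3(ii), the $L^p\times L^q\to L^r$ norm of $T_\delta$ is $O(\delta^{d(1-\theta)})$. The $r$th powers of these norms are summable when $\theta<1$, that is, when $(p,q)\ne(1,1)$.

### The weak endpoint

As in [W], we remove an exceptional set and prove an $L^1$ bound on its complement. The additional ingredient is an average over the directions $\xi$, as in Kaufman's proof of the projection theorem [K].

Assume (5). We must show that
$$\Big|\Big\{\sum_\delta T_\delta(F,F)>\alpha^2\Big\}\Big|\lesssim\alpha^{-1}.$$
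The output is supported in $B_0$, so we may assume $\alpha\ge1$.

Call a ball $B(a,R)$ *heavy* if $F(B(a,R))>\alpha R$. This forces $R\le1$. Let $\ell(a)$ be the supremum of the radii of heavy balls centred at $a$, with $\ell(a)=0$ if there are none. Put
$$\Omega=\bigcup_{B(a,R)\text{ heavy}}\big(\Gamma+B(a,4LR)\big).$$
By Vitali's lemma there are disjoint heavy balls $B(a_i,R_i)$ such that every heavy ball of radius $R$ meets one with $R_i\ge R/2$. Hence (10) gives $|\Omega|\lesssim\sum R_i\le1/\alpha$.

If $x\notin\Omega$, then (11) forces $\ell(a),\ell(b)\le\delta$. Put $F_\delta=F\mathbf 1_{\{\ell\le\delta\}}$. By (9),
$$\int_{\Omega^c}T_\delta(F,F)\lesssim\delta^{-1}\int_\Xi\iint_{\|b-a-V(\xi)\|_\xi\le L\delta}F_\delta(a)F_\delta(b)\,da\,db\,d\xi.$$

For fixed $\xi$, tile $\mathbb R^d$ by the lattice of translates $\Pi$ of
$$\{(w,s):w\in[0,\delta)^{d-1},\ s-\xi\cdot w\in[0,\delta^2)\}.$$
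The tile containing either of $a,b$ determines the tile containing the other up to $O(1)$ choices. So the inner double integral is $O(\sum_\Pi F_\delta(\Pi)^2)$, which no longer involves $V(\xi)$.

Two points in the same tile satisfy $\|a-a'\|_\xi\lesssim\delta$. Integrating in $\xi$ and using (7), we obtain
$$\int_{\Omega^c}T_\delta(F,F)\lesssim\int_{\ell(a)\le\delta}F(a)\int_{|a'-a|\le C\delta}\frac{\delta\,F(a')}{\delta^2+|a-a'|}\,da'\,da.$$

Let $R_a=\max(\ell(a),\delta^2)$. Then $F(B(a,R))\le\alpha R$ for all $R\ge R_a$. The ball $B(a,R_a)$ therefore contributes at most $\alpha R_a/\delta$ to the inner integral. Each of the remaining $O(\log(1/\delta))$ dyadic annuli contributes $O(\alpha\delta)$. Thus
$$\sum_\delta\int_{\Omega^c}T_\delta(F,F)\lesssim\alpha\int F(a)\sum_{\delta\ge\ell(a)}\Big(\frac{\ell(a)}\delta+\delta\log\frac1\delta\Big)da\lesssim\alpha.$$
Chebyshev's inequality completes the proof. $\square$

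## 5. Proof of Theorem 1(b)

For $d=1$, condition (1) says that $\Sigma$ is empty, and §2 applies. So let $d\ge2$ and assume (5). We treat separately the directions where $DW$ is large and those where it is small.

**Lemma 5.** *Let $\delta$ be small and $\tau=\delta^{1/20}$. If $\|DW\|\ge\tau$ on $E\subset\Xi$, then*
$$\int T_{\delta,E}(F,F)^{1/2}\lesssim\tau^{1/2}.$$

*Proof.* **Step 1: reduction to curves.** Cover $E$ by $O(\tau^{1-d})$ balls of radius $c\tau$ centred in $E$. The matrix $DW$ is symmetric and Lipschitz. So, for small $c$, each ball has a unit vector $e$ with $|e\cdot DWe|\ge\tau/2$ throughout that ball.

Slice the ball into segments $\{\xi_0+te:t\in I\}$, with $0\in I$. Put $\gamma(t)=V(\xi_0+te)$, and let $\mathcal N_\gamma$ be the closed $2L\delta$-neighbourhood of $\gamma(I)$. The functions
$$X(t)=e\cdot W(\xi_0+te),\qquad Y(t)=(V_d-\xi_0\cdot W)(\xi_0+te)$$
are linear functions of $\gamma(t)$ with bounded coefficients. By the choice of $e$ and by (6),
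$$\tau/2\le|X'|\le C,\qquad Y'=tX'.\tag{13}$$
In particular, $|\{t\in I:|v-\gamma(t)|\le2L\delta\}|\lesssim(\delta/\tau)\mathbf 1_{\mathcal N_\gamma}(v)$. The segments in each ball have transverse measure $O(\tau^{d-2})$. Hence (9) gives
$$\int T_{\delta,E}(f,g)\lesssim\tau^{-2}\sup_\gamma\iint\mathbf 1_{\mathcal N_\gamma}(b-a)f(a)g(b)\,da\,db.\tag{14}$$

**Step 2: translates of a curve meet in a small set.** We claim that
$$\operatorname{diam}\big(\mathcal N_\gamma\cap(\mathcal N_\gamma+\zeta)\big)\lesssim\tau^9\qquad\text{if }|\zeta|\ge\tau^9.\tag{15}$$
By (13), $Y=\psi(X)$ on an interval, with $|\psi'|\lesssim1$ and $|\psi''|\gtrsim1$. Two points of the intersection lie within $O(\delta)$ of $\gamma(t_2)+\zeta$ and $\gamma(t_4)+\zeta$ respectively, where
$$\gamma(t_1)-\gamma(t_2)=\zeta+O(\delta),\qquad\gamma(t_3)-\gamma(t_4)=\zeta+O(\delta).$$

Write $X_i=X(t_i)$. Since $|t_1-t_2|\gtrsim\tau^9$, we have $|X_1-X_2|\gtrsim\tau^{10}$. Also $X_1-X_2=X_3-X_4+O(\delta)$. Move $X_1$ towards $X_2$, or $X_3$ towards $X_4$, by $O(\delta)$, so that both differences equal the same number $h$. Then $|h|\gtrsim\tau^{10}$.

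The function $\psi(\cdot+h)-\psi(\cdot)$ has derivative of size $\gtrsim\tau^{10}$. Its values at $X_2$ and $X_4$ differ by $O(\delta)=O(\tau^{20})$. Thus $|X_2-X_4|\lesssim\tau^{10}$, so $|t_2-t_4|\lesssim\tau^9$. This proves (15).

**Step 3: concentrated and diffuse parts.** Let $F_1$ be the restriction of $F$ to $\{a:F(B(a,\tau^9))>\tau^6\}$, and let $F_2=F-F_1$.

The set defining $F_1$ is covered by $O(\tau^{-6})$ balls of radius $2\tau^9$. By (10) and (11), $T_{\delta,E}(F_1,F)+T_{\delta,E}(F,F_1)$ is supported in a set of measure $O(\tau^3)$. By (14), its integral is $O(\tau^{-2})$. By Cauchy–Schwarz, the integral of its square root is $O(\tau^{1/2})$.

The function $F_2$ gives mass $O(\tau^6)$ to every set of diameter $O(\tau^9)$. Cauchy–Schwarz in $b$ gives
$$\Big(\iint\mathbf 1_{\mathcal N_\gamma}(b-a)F_2(a)F_2(b)\Big)^2\le\iint F_2(a)F_2(a')\,F_2\big((a+\mathcal N_\gamma)\cap(a'+\mathcal N_\gamma)\big)\,da\,da'\lesssim\tau^6.$$
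For the last inequality, the pairs with $|a-a'|<\tau^9$ have total mass $O(\tau^6)$, and (15) applies to the other pairs. By (14), $\int T_{\delta,E}(F_2,F_2)\lesssim\tau$. Cauchy–Schwarz on $B_0$ completes the proof. $\square$

The next lemma sums about $N$ scales at a cost of only $N^{1/2}$.

**Lemma 6.** *Let $\Delta$ be small, $N=\log(1/\Delta)$, and $\mathcal D=\{\delta:\Delta^{3/2}<\delta\le\Delta\}$. Suppose $\|DW\|\le c_0$ on $E\subset\Xi$, and let $E^*$ be the $\Delta$-neighbourhood of $E$. Then*
$$\sum_{\delta\in\mathcal D}\int T_{\delta,E}(F,F)^{1/2}\lesssim N^{1/2}\big(|E^*|+\Delta^{1/5}\big).$$

*Proof.* For a large constant $C$, define on $B_0$ the weights
$$\omega_\delta(x)=\Delta+\delta^{-d}\int_{E^*}\Big[F\big(B(x-U(\xi'),C\delta)\big)+F\big(B(x-U(\xi')+V(\xi'),C\delta)\big)\Big]d\xi'.$$
Then $\sum_{\delta\in\mathcal D}\int_{B_0}\omega_\delta\lesssim N(|E^*|+\Delta)$. By Cauchy–Schwarz, it suffices to prove
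$$J:=\sum_{\delta\in\mathcal D}\int_{B_0}\frac{T_{\delta,E}(F,F)}{\omega_\delta}\lesssim|E|+N^2\Delta^{1/4}.\tag{16}$$

Let $\xi\in E$ and $(u,w)\in A_{\delta,\xi}$. Restricting the integral defining $\omega_\delta$ to $|\xi'-\xi|<\delta$ gives
$$\delta\,\omega_\delta(x)\gtrsim F(B(a,8L\delta))+F(B(b,8L\delta))+\Delta^3.$$
Put
$$Z_\delta=Z_\delta(a,\xi)=\{b:c_0\delta\le\|b-a-V(\xi)\|_\xi\le L\delta\}.$$
For fixed $(a,\xi)$, these sets have bounded overlap as $\delta$ varies. By (9) and Lemma 4(iii),
$$J\lesssim\int_E\sum_{\delta\in\mathcal D}\iint_{b\in Z_\delta(a,\xi)}\frac{F(a)F(b)\,da\,db}{F(B(a,8L\delta))+F(B(b,8L\delta))+\Delta^3}\,d\xi.\tag{17}$$

Let $\eta=\Delta^{3/2}$. Call $(b,\xi)$ *good* if, for every $\delta\in\mathcal D$,
$$F\big(\{b':\|b'-b\|_\xi\le2L\delta,\ |b'-b|\ge\eta\}\big)\le\Delta^{1/4}F(B(b,4L\delta)).\tag{18}$$
Otherwise call it *bad*.

**Bad pairs.** By (7), the integral over $\xi\in\Xi$ of the left side of (18) is $O(\Delta^{1/2}F(B(b,4L\delta)))$. So, for each $b$, the bad $\xi$ have measure $O(N\Delta^{1/4})$.

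For fixed $(b,\xi,\delta)$, the variable $a$ in (17) ranges over a set of diameter at most $4L\delta$. The denominator is at least the $F$-mass of that set, so the integral in $a$ is at most $F(b)$. Bad pairs therefore contribute $O(N^2\Delta^{1/4})$.

**Good pairs.** Fix $(a,\xi)$ and put
$$M_\delta=F\big(B(a+V(\xi),6L\delta)\big)+\Delta^3.$$
For $b\in Z_\delta$, the denominator in (17) is at least $M_\delta$, and $M_\delta\ge F(B(b,4L\delta))$. It remains to show that
$$\sum_{\delta\in\mathcal D}M_\delta^{-1}F\big(\{b\in Z_\delta:(b,\xi)\text{ good}\}\big)\lesssim1.\tag{19}$$

Since $\Delta^3\le M_\delta\le2$, we can split $\mathcal D$ into $O(1)$ classes within which $M_\delta$ varies by a factor at most $\Delta^{-1/8}$. Fix a class that contributes to (19). Let $\delta_1$ be its largest element for which $Z_{\delta_1}$ contains a point $b_1$ with $(b_1,\xi)$ good.

For $\delta\le\delta_1$ in this class, every $b\in Z_\delta$ satisfies $\|b-b_1\|_\xi\le2L\delta_1$. So (18) gives
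$$F(Z_\delta\setminus B(b_1,\eta))\le\Delta^{1/4}M_{\delta_1}\le\Delta^{1/8}M_\delta.$$
These parts contribute $O(N\Delta^{1/8})=O(1)$ to (19).

If $Z_\delta$ meets $B(b_1,\eta)$, then $M_\delta\ge F(B(b_1,\eta))$, because $\eta\le\delta$. By bounded overlap, the parts $Z_\delta\cap B(b_1,\eta)$ also contribute $O(1)$. This proves (19), and hence (16). $\square$

**Completion of the proof.** Let $N_n=(3/2)^n$ and $\Delta_n=e^{-N_n}$, so that $\Delta_{n+1}=\Delta_n^{3/2}$. Put
$$E_n=\{\xi\in\Xi:\|DW(\xi)\|\le\Delta_n^{1/20}\}.$$
For $n\ge n_0$, with $n_0$ large, and $\Delta_{n+1}<\delta\le\Delta_n$, apply Lemma 5 to $\Xi\setminus E_n$ and Lemma 6 to $E_n$. Use (12) for the finitely many remaining $\delta$. This gives
$$\int\Big(\sum_\delta T_\delta(F,F)\Big)^{1/2}\lesssim1+\sum_{n\ge n_0}N_n^{1/2}|E_n^*|.$$
On $E_n^*\subset2\Xi$ we have $\|DW\|\le\Delta_n^{1/21}$, that is, $N_n\le21\log(1/\|DW\|)$. Since $N_n$ grows geometrically,
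$$\sum_{n\ge n_0}N_n^{1/2}|E_n^*|\lesssim\int_{2\Xi}\Big(\log_+\frac1{\|DW\|}\Big)^{1/2}d\xi<\infty.\qquad\square$$

## 6. Proof of Theorem 1(c) and (d)

**(c)** By compactness, we may work in one chart on which $\rho\gtrsim1$. Let $\delta_j=2^{-j}$ and
$$E_j=\{\xi\in\Xi:|V(\xi)-v_0|\le\delta_j^2\}.$$
Consider $j_0\le j\le J$, where $j_0$ is large and fixed. Let $X_j$ be the $\delta_j$-neighbourhood of $U(E_j)$.

The map $(U,W)$ is bi-Lipschitz, and $W$ varies by at most $2\delta_j^2$ on $E_j$. So $U$ sends a maximal $\delta_j$-separated subset of $E_j$ to a set with separation $\gtrsim\delta_j$. That subset has $\gtrsim\delta_j^{1-d}|E_j|$ elements. Hence $|X_j|\ge2c\,\delta_j|E_j|$ for some fixed $c>0$.

The sets $E_j$ decrease. Working downwards from $j=J$, we can therefore choose disjoint sets $Y_j\subset X_j$ with $|Y_j|=c\,\delta_j|E_j|$.

Put $\varepsilon=\delta_J^2$ and
$$f=\varepsilon^{-d}\mathbf 1_{B(0,\varepsilon)},\qquad g=\sum_{j=j_0}^J|E_j|^2\delta_j^{-2d}\mathbf 1_{B(v_0,C\delta_j^2)}.$$
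For $x\in X_j$, choose $\xi\in E_j$ with $|x-U(\xi)|\le\delta_j$. If $|u-x|<\varepsilon$ and $|w-W(\xi)|\le\delta_j^2$, Taylor's formula gives $x-u+v\in B(v_0,C\delta_j^2)$. Hence $T_\sigma(f,g)\gtrsim|E_j|^2\delta_j^{-2}$ on $Y_j$. Now $\mathbf H(1,1)$ implies
$$\sum_{j=j_0}^J|E_j|^2\lesssim\int T_\sigma(f,g)^{1/2}\lesssim\Big(\sum_{j=j_0}^J|E_j|^2\Big)^{1/2},$$
uniformly in $J$. This proves (c).

**(d)** If $\pi$ is constant on a component of $\Sigma$, then (c) rules out $\mathbf H(1,1)$ for any $\rho$ that is positive somewhere on that component. Otherwise, the squared Hilbert–Schmidt norm of $d\pi_\Sigma$ is real-analytic and not identically zero on any component. Its logarithm is locally integrable, by the Weierstrass preparation theorem. So (b) applies. $\square$

## 7. Proof of Theorem 2(a)

The argument is of the classical Littman–Strichartz type; compare [S] and [CLS, §2]. Let $\nu=\pi_*\sigma$ and
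$$\Lambda(f,g)=\iint f(a)g(a+v)\,da\,d\nu(v).$$
By (3) and Lemma 3(i), it suffices to bound $\Lambda$ on $L^p\times L^q$ for $(p,q)\in\mathcal P_{d,k}$ with $1/p+1/q>1$.

The set of points $(1/p,1/q)$ at which $\Lambda$ is bounded is convex and symmetric, and it contains $(1,0)$. Put
$$A=\Big(1,\frac m{m+1}\Big),\qquad D=\Big(\frac{k+1}{k+2},\frac{k+1}{k+2}\Big).$$
The part of the region (2) with $1/p+1/q\ge1$ is the convex hull of $(1,0)$, $A$, $D$ and their reflections. It is therefore enough to treat $D$ and, when $m\ge1$, the half-open segments $(A,D]$ and $[(1,0),A)$.

Since $\pi|_S$ has rank at least $d-1$, we have $\nu(B(v,R))\lesssim R^{d-1}$. Littman's theorem [L] states that $k$ nonzero principal curvatures imply $|\widehat\sigma(\zeta)|\lesssim(1+|\zeta|)^{-k/2}$. Also $\widehat\nu(\xi)=\widehat\sigma(\xi,-\xi)$ in the coordinates $(y,z)$. Hence the inhomogeneous Littlewood–Paley pieces $\nu_j$ of $\nu$ satisfy
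$$\|\nu_j\|_\infty\lesssim2^j,\qquad\|\widehat{\nu_j}\|_\infty\lesssim2^{-jk/2},\qquad\|\nu_j\|_2\lesssim2^{j(d-k)/2}.\tag{20}$$
Let $\Lambda_j$ be the form associated with $\nu_j$.

**The point $D$ and the segment $(A,D]$.** The first two bounds in (20) control $\Lambda_j$ on $L^1\times L^1$ and on $L^2\times L^2$. By interpolation, $\Lambda_j$ is bounded at $D$ uniformly in $j$.

If $m\ge1$, then $d-k=1-m$, and the first and third bounds give
$$\|\nu_j\|_{m+1}\lesssim1.\tag{21}$$
So $\Lambda_j$ is uniformly bounded at $A$, and hence on $[A,D]$.

At $D$, and on $(A,D]$ when $m\ge1$, we have $1<p,q\le2$. Let $P_j$ be slightly enlarged frequency projections. The Littlewood–Paley and Minkowski inequalities give
$$|\Lambda(f,g)|\lesssim\sum_j\|P_jf\|_p\|P_jg\|_q\le\Big(\sum_j\|P_jf\|_p^2\Big)^{1/2}\Big(\sum_j\|P_jg\|_q^2\Big)^{1/2}\lesssim\|f\|_p\|g\|_q.$$

**The segment $[(1,0),A)$, for $m\ge1$.** We need $\nu\in L^t$ for $1\le t<m+1$. By interpolation with (21), it suffices to prove $\|\nu_j\|_1\lesssim2^{-j/3}$.

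Charts away from $\Sigma$ contribute smooth densities, so we work in a chart (4). The differential of $\nabla_u\Phi$ is obtained by deleting $d-1$ rows from $D^2\Phi$, so its rank is at least $m\ge1$. Therefore $\sigma\{|\nabla_u\Phi|\le2\delta\}\lesssim\delta$.

Multiply $\sigma$ by a smooth function of $\nabla_u\Phi/\delta$ that vanishes for $|\nabla_u\Phi|\le\delta$ and equals $1$ for $|\nabla_u\Phi|\ge2\delta$. Let $\nu'$ be the pushforward of the result, so that $\|\nu-\nu'\|\lesssim\delta$. The vector fields
$$X=|\nabla_u\Phi|^{-2}\,\nabla_u\Phi\cdot\nabla_u,\qquad\partial_{w_i}-(\partial_{w_i}\Phi)X$$
are mapped by $d\pi$ to the coordinate vector fields of $\mathbb R^d$. One integration by parts gives $\|\nabla\nu'\|_1\lesssim\delta^{-2}$. Hence $\|\nu_j\|_1\lesssim\delta+2^{-j}\delta^{-2}$. Take $\delta=2^{-j/3}$. $\square$

## 8. Proof of Theorem 2(b)

A closed hypersurface with no vanishing principal curvature has definite second fundamental form. The next lemma shows that this restriction disappears once a single curvature may vanish.

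**Lemma 7.** *Let $Q$ be a quadratic form on $\mathbb R^n$ of rank $k\le n-1$. There is a smoothly embedded sphere in $\mathbb R^{n+1}$ that has at least $k$ nonzero principal curvatures everywhere and coincides near $0$ with the graph of $Q$.*

*Proof.* The rank of $\mathrm{II}$ is invariant under linear isomorphisms. So we may assume $Q=\frac12\sum\lambda_ix_i^2$, with $\lambda_i\ne0$ exactly for $i\le k$. All cutoffs below are smooth, compactly supported, and equal to $1$ near $0$.

Start with the unit sphere whose south pole is $0$. Near $0$ it is the graph of $\frac12|x|^2+R(x)$, where $R(x)=O(|x|^4)$. Replacing $R$ by $(1-\chi(x/\varepsilon))R$ changes the Hessian by $O(\varepsilon^2)$. For small $\varepsilon$ we obtain a positively curved sphere that agrees near $0$ with the graph of $Q_0$, where
$$Q_i=\frac12\sum_{j\le i}\lambda_jx_j^2+\frac12\sum_{j>i}x_j^2.$$

Suppose we have a sphere with the required curvature property that agrees with the graph of $Q_{i-1}$ in a neighbourhood of $0$. Let $\hat x$ denote the variables other than $x_i$. Add to the graphing function the term
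$$\tfrac12(\lambda_i-1)\,x_i^2\,\chi_1(x_i/\varepsilon)\,\chi_2(\hat x),$$
where $\chi_2$ is fixed with small support. This term is $O(\varepsilon^2)$, so the surface stays embedded for small $\varepsilon$. Near $0$ the new surface is the graph of $Q_i$.

The $\hat x\hat x$ block of the Hessian changes by only $O(\varepsilon^2)$. Before the change, this block was a constant diagonal matrix with at least $k$ nonzero entries. Indeed, all $n-1$ of its diagonal entries are nonzero if $i\le k$, and they include $\lambda_1,\dots,\lambda_k$ if $i>k$. So for small $\varepsilon$ the Hessian still has rank at least $k$ everywhere. After $n$ steps we reach $Q_n=Q$. $\square$

Put $l=k-2m$. Then $l\ge0$ and $m+l\le d-1$. Write points of $\mathbb R^d$ as
$$a=(a',a'',a''',a_d)\in\mathbb R^m\times\mathbb R^l\times\mathbb R^{d-1-m-l}\times\mathbb R,$$
and similarly $w=(w',w'',w''')$. The form
$$Q(u,w)=u'\cdot w'+|w''|^2$$
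on $\mathbb R^{2d-1}$ has rank $k$. Lemma 7 gives a closed hypersurface $S$, with at least $k$ nonzero principal curvatures everywhere, that coincides near $0$ with $\{v=(w,Q(u,w))\}$. Let $\sigma$ be its surface measure.

Fix a small $c>0$. For $0<\varepsilon\le\delta\le c$, let $f_\varepsilon$ and $g_\delta$ be the indicator functions of
$$X_\varepsilon=\{|a'|,|a''|,|a_d|\le\varepsilon,\ |a'''|\le c\},$$
$$Y_\delta=\{|b'|\le2\delta,\ |b''|,|b'''|\le1,\ \big|b_d-|b''|^2\big|\le2\delta\}.$$
Then $|X_\varepsilon|\approx\varepsilon^{k+1-m}$ and $|Y_\delta|\approx\delta^{m+1}$.

Suppose $a\in X_\varepsilon$, $|u|\le10c$, $|w'|\le\delta$ and $|w''|,|w'''|\le c$. Then $b=a+v$ lies in $Y_\delta$, because
$$b_d-|b''|^2=a_d+u'\cdot w'-2a''\cdot w''-|a''|^2.$$
Integrating over these $w$ and over $u\in x-X_\varepsilon$ gives
$$T_\sigma(f_\varepsilon,g_\delta)(x)\gtrsim\varepsilon^{k+1-m}\delta^m\qquad(|x|\le c).\tag{22}$$
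Taking $\varepsilon=\delta\to0$ shows that $\mathbf H(p,q)$ requires the first inequality in (2).

Now let $m\ge1$, $p=1$ and $q=(m+1)/m$. Fix $j_0$ with $2^{-j_0}\le c$, and take
$$g=\sum_{j=j_0+1}^{j_0+J}2^{jm}g_{2^{-j}},\qquad\varepsilon=2^{-j_0-J}.$$
Since $g\le2\max_j2^{jm}g_{2^{-j}}$, we have $\|g\|_q\lesssim J^{1/q}$. By (22), $T_\sigma(f_\varepsilon,g)\gtrsim J\|f_\varepsilon\|_1$ on $B(0,c)$. As $q>1$, letting $J\to\infty$ disproves $\mathbf H(1,q)$.

Finally, the lower bound (22) also holds for $T_\sigma(g_\delta(-\,\cdot),f_\varepsilon)$. To see this, take the same $w$ and integrate over those $u$ for which $b=x-u+v\in X_\varepsilon$. For fixed $w$, the map $u\mapsto u-v$ preserves measure, and these $u$ satisfy $|u|\le10c$. Since $X_\varepsilon$ is symmetric, $-(x-u)=-b+v\in Y_\delta$.

The same two tests therefore give the second inequality in (2) and exclude the pair $(\frac{m+1}m,1)$, on the same hypersurface. $\square$
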